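\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\dimo}{\noindent\emph{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Finiteness and classification by G-degree\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $1/N$ expansion of colored tensor models is indexed by the reduced G-degree $\delta$ of edge-colored graphs. Casali, Cristofori, Dartois and Grasselli proved that finitely many closed PL $d$-manifolds occur at each order. We extend this to all pseudomanifolds and determine the growth rate: for every $d\ge3$, the number of PL types occurring up to order $n$ is $n^{2n/d}e^{O(n)}$. For $d\ge 4$ we show that even the difference between $\delta$ and gem-complexity is finite-to-one on handle-free manifolds.

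We also prove that the G-degree of a crystallization is a weighted average of handle numbers. As a consequence, for $d\ge5$, the closed PL $d$-manifolds with $\delta<d(d^2-d-4)/2$ are connected sums of sphere bundles over the circle. This bound is optimal.
\end{abstract}

\noindent{\bf Keywords}: crystallization; Gurau degree; gem-complexity; handle decomposition; pseudomanifold; tensor models.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification}: 57Q15 - 57M15 - 57R65 - 05C30.

\section{Introduction}

The Feynman graphs of a colored tensor model of rank $d$ are $(d+1)$-colored graphs, and each of them encodes a $d$-dimensional pseudomanifold. A graph $\Gamma$ contributes to the free energy at order $N^{-\delta(\Gamma)}$, where $\delta(\Gamma)=\frac{2}{(d-1)!}\,\omega_G(\Gamma)$ is the reduced form of its \emph{G-degree} $\omega_G(\Gamma)$. Complex models produce bipartite graphs, and real models also produce non-bipartite ones. For $d=2$, each order contains at most two surfaces. In higher dimension one wants to know how many spaces occur up to a given order, and which ones.

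\medskip

Casali, Cristofori, Dartois and Grasselli \cite{CCDG} approached these questions through crystallization theory. Write $\delta(M)$ for the least reduced G-degree of a graph representing $M$. Their main general result is that $\delta$ is finite-to-one on closed PL $d$-manifolds \cite[Theorem 14]{CCDG}. They also showed that bipartite graphs with $\delta<d$ represent the sphere, and they obtained classifications in dimensions three and four.

Finiteness was extended in \cite{CCG} to singular manifolds with a prescribed number of singular vertices, and the low-dimensional classifications were continued in \cite{CCG,CC1}. On the combinatorial side, Gurau and Schaeffer \cite{GS} described the bipartite graphs of given degree by finitely many schemes, and Chapuy and Perarnau \cite{CP} estimated the number of colored triangulations of manifolds of given size. These two works count graphs rather than homeomorphism types. For $d\ge6$ we know of no classification beyond $\delta<d$.

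\medskip

Our first result removes every hypothesis from the finiteness theorem and makes it quantitative. The number $P_d(n)$ of PL types of pseudomanifolds represented by graphs with $\delta\le n$ is finite, and
$$\log P_d(n)=\frac 2d\,n\log n+O(n)\qquad(d\ge3)$$
(Theorem \ref{growth}). For closed manifolds the constant $2/d$ drops to at most $1/d$ (Proposition \ref{manifoldcount}).

The second result strengthens finiteness within the class of closed manifolds. If $d\ge4$ and $k$ denotes gem-complexity, then the smaller invariant $\delta-k$ is already finite-to-one on manifolds having no sphere bundle over $\Sp^1$ as a connected summand (Theorem \ref{excess}).

The third result gives the G-degree a geometric meaning in every dimension. Each ordering of the colors of a crystallization $\Gamma$ yields a PL handle decomposition. If $\overline m_j$ is the average number of its handles of index $j$, then
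$$\delta(\Gamma)=\sum_{j=1}^{d-1}w_j\,\overline m_j,\qquad w_j=\binom{d+1}2\binom{d-2}{j-1}-\frac d2\binom dj$$
(Theorem \ref{handles}). From this we deduce a gap theorem for $d\ge5$ (Theorem \ref{gap}). Either $M$ is a connected sum of sphere bundles over $\Sp^1$, or
$$\delta(M)\ \ge\ d\cdot\rk\pi_1(M)+\frac{d(d^2-d-4)}2 .$$
Equality occurs for every value of the rank. In particular, the closed manifolds in the first $d(d^2-d-4)/2$ orders of the expansion are completely listed (Corollary \ref{list}). In dimension six, for example, the list covers $78$ orders instead of $6$.

\medskip

Section \ref{prelim} recalls the necessary background. Sections \ref{finite}, \ref{sec:handles} and \ref{classif} deal with finiteness, handle decompositions and classification respectively. Section \ref{concl} records what remains open.

\section{Colored graphs, pseudomanifolds and G-degree}\label{prelim}

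We follow the notation of \cite{CCDG}; see also \cite{FGG}. Unless otherwise stated, graphs and manifolds are connected, manifolds and maps are PL, and $d\ge3$. Constants implicit in $O(\cdot)$ depend only on $d$.

A \emph{$(d+1)$-colored graph} $\Gamma$ is a finite loopless multigraph in which every vertex meets exactly one edge of each color in $\Delta_d=\{0,\dots,d\}$. Its order is denoted by $2p$, and isomorphisms preserve colors. For $\mathcal B\subseteq\Delta_d$, the components of the subgraph $\Gamma_{\mathcal B}$ with colors in $\mathcal B$ are the \emph{$\mathcal B$-residues}, and $g_{\mathcal B}$ is their number. We write $\hat a$ for $\Delta_d-\{a\}$.

The pseudocomplex $K(\Gamma)$ has one $d$-simplex, with vertices labeled by $\Delta_d$, for each vertex of $\Gamma$. An $a$-colored edge glues the two faces opposite the label $a$. The simplices with label set $S$ correspond to the $(\Delta_d-S)$-residues, and these residues represent their links. The pseudomanifold $|K(\Gamma)|$ is a PL manifold if and only if every $\hat a$-residue represents $\Sp^{d-1}$ for every $a$. In that case $\Gamma$ is a \emph{gem}, and it is a \emph{crystallization} if moreover $g_{\hat a}=1$ for all $a$.

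For each cyclic permutation $\e$ of $\Delta_d$, the graph embeds in a closed surface whose faces are the $\{\e_i,\e_{i+1}\}$-colored cycles. Let $2-2\rho_\e(\Gamma)$ be the Euler characteristic of this surface.

\begin{defn}
{\em The \emph{reduced G-degree} $\delta(\Gamma)$ is $d$ times the average of the numbers $\rho_\e(\Gamma)$. For a closed manifold $M$, we denote by $\delta(M)$ the minimum of $\delta(\Gamma)$, and by $k(M)$ (the \emph{gem-complexity}) the minimum of $p-1$, over all gems of $M$.}
\end{defn}

Thus the invariant $\mathcal D_G(M)$ of \cite{CCDG} equals $\frac{(d-1)!}2\delta(M)$. By \cite[Proposition 7 and Lemma 13]{CCDG},
\begin{align}
\delta(\Gamma)&=d+\binom d2p-\sum_{a<b}g_{ab},\label{faces}\\
\delta(\Gamma)&=p-1-\sum_a(g_{\hat a}-1)+\frac1{d-1}\sum_B\delta(B).\label{bubbles}
\end{align}
Here $B$ runs over the $\hat a$-residues for all $a$, and $\delta(B)\ge0$ is computed in dimension $d-1$. We also use the following known facts.

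\begin{itemize}
\item[(F1)] A graph with $\rho_\e=0$ for some $\e$ represents the sphere \cite[proof of Proposition 9]{CCDG}.
\item[(F2)] For each color $a$, the sum of $\rho_\e(B)$ over the $\hat a$-residues $B$, taken with the induced permutation, is at most $\rho_\e(\Gamma)$ \cite{ChP}. Indeed, deleting edges from a ribbon graph does not increase its total Euler genus.
\item[(F3)] An \emph{$r$-dipole} is a pair of vertices joined by exactly $r$ edges and lying in different residues of the remaining colors. Eliminating it lowers $p$ by one and $\delta$ by $(r-1)(d-r)$. The PL type of $|K(\Gamma)|$ is preserved if one of these two residues represents a sphere \cite[Proposition 5.3]{Ga}; see also \cite[Section 4]{CCG}. In particular, $\delta(M)$ and $k(M)$ are attained by crystallizations.
\item[(F4)] The reduced G-degree is additive under graph connected sum, which realizes the connected sums of the represented manifolds \cite[Proposition 10]{CCDG}.
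\end{itemize}

\section{Finiteness properties of the G-degree}\label{finite}

\subsection{The case of pseudomanifolds}

We begin with the two ingredients of the upper bound.

\begin{lemma}\label{order}
A pseudomanifold represented by a graph with $\delta\le n$ is also represented by a graph with $\delta\le n$ and $p\le4n+1$.
\end{lemma}

\dimo
Suppose that $g_{\hat a}>1$ and that some $\hat a$-residue represents a sphere. An $a$-colored edge leaving this residue is a $1$-dipole, whose elimination changes neither $\delta$ nor the PL type. We may therefore assume that, for each $a$, either $g_{\hat a}=1$ or no $\hat a$-residue represents a sphere.

Choose $\e$ with $\rho_\e(\Gamma)\le n/d$. In the second case, each $\hat a$-residue has $\rho_\e\ge\frac12$ by (F1), so $g_{\hat a}\le2n/d$ by (F2). Formula \eqref{bubbles} now gives $p-1\le n+(d+1)\frac{2n}d\le4n$.
\qed

\begin{lemma}\label{genuscount}
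At most $e^{O(p)}p^{\gamma}$ non-isomorphic graphs of order $2p$ satisfy $2\rho_\e=\gamma$ for some $\e$.
\end{lemma}

\dimo
We use the standard tree--cotree encoding. Choose a spanning tree $T$ of the embedded graph, and a spanning tree of its dual that crosses no edge of $T$. By Euler's formula, the set $L$ of edges used by neither tree has $\gamma$ elements; note that $\gamma=O(p)$. Cutting the surface along $T\cup L$ gives a disk, in which the other edges are disjoint chords.

There are $e^{O(p)}$ choices for $\e$, for the colored tree $T$ and for the set of half-edges belonging to $L$. These half-edges can be paired in at most $(2(d+1)p)^\gamma$ ways. The cyclic order of the remaining half-edges around the disk is then determined, and they have $e^{O(p)}$ non-crossing pairings.
\qed

For the lower bound we need a large family of graphs that can almost be recovered from their pseudomanifolds. Call $\Gamma$ \emph{Hamiltonian} if it is bipartite and $g_{ab}=1$ for all $a\ne b$.

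\begin{lemma}\label{many}
There is a constant $A=A(d)$ such that, for every odd $p\ge5$, at least $p!^{\,d-1}e^{-O(p)}$ non-isomorphic Hamiltonian graphs have half-order between $p$ and $p+A\log p$.
\end{lemma}

\dimo
We first construct a move that lowers one $g_{ab}$ by two and leaves all the others unchanged.

Fix a prime $q>d+1$. Let $H$ have white vertices $u_s$ and black vertices $v_s$ ($s\in\Z_q$), with $u_s$ joined to $v_{s+a}$ by color $a$. This graph is Hamiltonian. Delete $v_0$, leaving one hanging edge of each color, and call the result $H^\circ$. In $H^\circ$, the edges of any two colors form a single path between two hanging edges.

Given $a\neq b$, choose four consecutive non-hanging edges $e,f,e',f'$ of the $\{a,b\}$-path, with $e,e'$ of color $a$. Let $Q_{ab}$ be the three-sheeted cover of $H^\circ$ whose sheets are permuted by $(1\,2)$ along $e$ and $e'$, by $(2\,3)$ along $f$ and $f'$, and trivially elsewhere. The monodromy of the $\{a,b\}$-path is the square of $(1\,2)(2\,3)$ or its inverse, hence a $3$-cycle. Of the four chosen edges, any other bicolored path contains just $e,e'$, or just $f,f'$, or none, so its monodromy is trivial. Also, $Q_{ab}$ contains no bicolored cycle.

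Take three white vertices on three different $\{a,b\}$-cycles of a bipartite graph, and replace them by $Q_{ab}$, attaching the hanging edges of one sheet in place of each vertex. The three cycles merge into one, and all other numbers $g_{a'b'}$ are unchanged. This is the required move. It adds a bounded number of vertices.

Now choose independent uniform even permutations $\sigma_0,\dots,\sigma_d$ of $\{1,\dots,p\}$, and join the white vertex $s$ to the black vertex $\sigma_a(s)$ by color $a$. The graph may be disconnected. The number $g_{ab}$ counts the cycles of the uniform even permutation $\sigma_a^{-1}\sigma_b$. It is odd because $p$ is odd, and its mean is at most $2(1+\log p)$. By Markov's inequality, at least half of these graphs can be made Hamiltonian by $O(\log p)$ moves.

Each isomorphism class arises from at most $2^pp!^2$ tuples, so we start from at least $p!^{\,d-1}e^{-O(p)}$ classes. A move can be undone in only $p^{O(1)}$ ways. Hence each final class comes from at most $e^{O(\log^2p)}$ initial ones.
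\qed

The next proof uses regular truncated tetrahedra, as Frigerio, Martelli and Petronio \cite{FMP} did for triangulations with a single edge.

\begin{lemma}\label{rigid}
Up to PL homeomorphism, a pseudomanifold is represented by at most $p^{O(1)}$ non-isomorphic Hamiltonian graphs of order $2p\ge8$.
\end{lemma}

\dimo
First let $d=3$. We show that $|K(\Gamma)|$ determines $\Gamma$ up to a permutation of the colors. The complex has four vertices, whose links have Euler characteristic $3-p<0$, so they are exactly its non-manifold points. Removing open regular neighborhoods of them gives a compact $3$-manifold $X$, with boundary components $\partial_aX$ ($a\in\Delta_3$).

Since $\pi/p<\pi/3$, there is a regular truncated hyperbolic tetrahedron $\Theta$ with dihedral angles $\pi/p$. Let $t_a$ be its truncation triangles. Every edge of $K(\Gamma)$ lies in $2p$ tetrahedra, so gluing copies of $\Theta$ according to $\Gamma$ makes $X$ hyperbolic with geodesic boundary. By Mostow rigidity, applied to the double, $X$ is determined up to isometry by its topology.

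The folding map $F:X\to\Theta$ preserves lengths of paths and sends $\partial_aX$ to $t_a$. Therefore
$$\operatorname{dist}(x,\partial_aX)=\operatorname{dist}(F(x),t_a).$$
Here $\ge$ holds because $F$ does not increase distances, and $\le$ is seen inside a tetrahedron containing $x$. The symmetry plane of $\Theta$ that exchanges $t_a$ and $t_b$ separates the points closer to $t_a$ from those closer to $t_b$. Consequently, the set of $x\in X$ at which the distance to $\partial X$ is attained on all three components $\partial_bX$, $b\neq a$, is precisely the union of the $a$-colored edges of the dual graph. Thus the metric determines $\Gamma$, up to renaming the colors.

Now let $d\ge4$, and let $\Gamma,\Gamma'$ be Hamiltonian graphs of order $2p$ with a PL homeomorphism $h:|K(\Gamma)|\to|K(\Gamma')|$. In each complex, the $(d-3)$-skeleton is that of a $d$-simplex, and the links of the $(d-3)$-simplices are surfaces of Euler characteristic $3-p$. This skeleton is therefore the set of non-manifold points. Its own non-manifold points form the $(d-4)$-skeleton, since each $(d-4)$-simplex lies in four $(d-3)$-simplices. So $h$ preserves the $(d-4)$-skeleta.

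Subdivide to make $h$ simplicial, and compare the links of $(d-4)$-simplices in these skeleta. We find that each $|K(\Gamma_{\mathcal B})|$ with $\#\mathcal B=4$ is PL homeomorphic to some $|K(\Gamma'_{\mathcal B'})|$ with $\#\mathcal B'=4$. By the case $d=3$, the graphs $\Gamma_{\mathcal B}$ and $\Gamma'_{\mathcal B'}$ agree up to recoloring.

Finally, fix a root in $\Gamma$ and number the vertices along the unique $\{0,1\}$-cycle. Then $\Gamma$ is determined by the rooted graphs $\Gamma_{\{0,1,2,c\}}$, $3\le c\le d$. Given $\Gamma'$, there are at most $\bigl(48p\binom{d+1}4\bigr)^{d-2}$ possibilities for them.
\qed

\begin{thm}\label{growth}
For $d\ge3$, let $P_d(n)$ be the number of PL homeomorphism classes of pseudomanifolds represented by $(d+1)$-colored graphs with $\delta\le n$. Then $P_d(n)$ is finite, and
$$\log P_d(n)=\frac2d\,n\log n+O(n).$$
The same estimate holds if only bipartite graphs are allowed.
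\end{thm}

\dimo
By Lemma \ref{order}, it suffices to count graphs with $p\le4n+1$ and $2\rho_\e\le2n/d$ for some $\e$. Lemma \ref{genuscount} gives finiteness and the upper bound.

For large $n$, let $p$ be the largest odd integer with $d+\binom d2(p+A\log p)\le n$. Then $p=n/\binom d2-O(\log n)$. By \eqref{faces}, all the graphs of Lemma \ref{many} have $\delta\le n$, and they are bipartite. By Lemma \ref{rigid}, they represent at least $p!^{\,d-1}e^{-O(p)}$ PL types. The logarithm of this number is $(d-1)p\log p-O(p)=\frac2dn\log n-O(n)$.
\qed

\subsection{The case of closed manifolds}

Closed manifolds form a very small part of this count. For orientable $3$-manifolds the following bound is a consequence of \cite[Corollary 2]{CP}, and we use the main counting lemma of that paper.

\begin{prop}\label{manifoldcount}
At most $n^{n/d}e^{O(n)}$ closed PL $d$-manifolds satisfy $\delta(M)\le n$.
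\end{prop}

\dimo
We count crystallizations with $\delta\le n$. By \eqref{bubbles}, they have $p\le n+1$. Their three-colored residues are spheres, so $2g_{abc}=g_{ab}+g_{ac}+g_{bc}-p$. Put
$$E_{ab}=\sum_{c\ne a,b}(g_{ab}-g_{abc})-g_{ab}.$$
If $\bar g$ is the average of the $g_{ab}$, then the average of the $E_{ab}$ is $\frac12\bigl((d-1)p-(d+1)\bar g\bigr)$. By \eqref{faces}, this equals $\delta/d-1$. Fix a pair $a,b$ with $E_{ab}\le n/d$.

There are $e^{O(p)}$ choices for the pair, for the isomorphism type of $\Gamma_{ab}$ and for the numbers $g_{abc}$. Fix a labeled copy of $\Gamma_{ab}$. By \cite[Section 3.1]{CP}, the $c$-colored edges can be added in at most $e^{O(p)}p^{\,g_{ab}-g_{abc}}$ ways. (One chooses $g_{ab}-g_{abc}$ edges connecting the $\{a,b\}$-cycles within each residue, and the other edges are non-crossing chords.)

Each isomorphism class is obtained at least $|\mathrm{Aut}\,\Gamma_{ab}|/2p$ times, since $|\mathrm{Aut}\,\Gamma|\le2p$. The half-lengths of the $\{a,b\}$-cycles have at most $2^p$ distinct orderings, so
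$$|\mathrm{Aut}\,\Gamma_{ab}|\ge 2^{-p}g_{ab}!\ge(2e)^{-p}p^{\,g_{ab}}.$$
The number of classes is therefore at most $e^{O(p)}p^{E_{ab}}$, as required.
\qed

We now strengthen the finiteness theorem in another direction. A closed $d$-manifold is \emph{handle-free} if it has no connected summand $\Sp^1\times\Sp^{d-1}$ or $\Sp^1\widetilde\times\Sp^{d-1}$. The multiple edges in the next lemma are related to the combinatorial handles of \cite{GV}.

\begin{lemma}\label{nomulti}
Let $d\ge4$, let $M$ be handle-free, and let $\Gamma$ be a crystallization of $M$ with $\delta(\Gamma)=\delta(M)$ and $p>1$. Then no two vertices of $\Gamma$ are joined by $d-1$ or more edges.
\end{lemma}

\dimo
Two vertices joined by at least $d$ edges would disconnect some $\Gamma_{\hat a}$. Suppose that $x$ and $y$ are joined by exactly the colors other than $a$ and $b$. They lie on the same $\{a,b\}$-cycle, since otherwise eliminating this dipole would lower $\delta$ by $d-2$.

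The two $a$-colored edges at $x$ and $y$ thus lie on a common $\{a,c\}$-cycle for every $c\ne a$. Their dual $(d-1)$-simplices have the same boundary, so their union is a PL $(d-1)$-sphere $\Sigma\subset M$. It does not separate $M$, because $\Gamma_{\hat a}$ is connected. It is two-sided, because it is simply connected.

If $d=4$, Alexander's theorem, applied to links, shows that $\Sigma$ is PL locally flat and hence PL bicollared. If $d\ge5$, then $\Sigma$, being a two-sided PL hypersurface, has a topological bicollar by Brown's theorem \cite{Br}. This open bicollar has $H^3(\,\cdot\,;\Z_2)=0$, so it is PL homeomorphic to $\Sp^{d-1}\times\mathbb R$ by Kirby--Siebenmann theory \cite{KS}. A slice of it is homologous to $\Sigma$ mod $2$.

In both cases $M$ contains a non-separating PL bicollared $(d-1)$-sphere. Hence it has a sphere bundle over $\Sp^1$ as a connected summand, a contradiction.
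\qed

In a $(D+1)$-colored graph, call a pair of vertices joined by exactly $D-1$ edges a \emph{rung}. Call $x$ a \emph{chain vertex} if it belongs to a rung $\{x,z\}$ such that, for each of the two colors $c$ not used by that rung, the $c$-neighbors of $x$ and $z$ also form a rung.

Gurau and Schaeffer proved that there are finitely many reduced schemes of each degree. That is, a melon-free graph of given degree consists of boundedly many vertices and boundedly many chains of rungs. We use their result in the following form.

\begin{thm}[{\cite[Theorem 1 and Sections 4--5]{GS}}]\label{schemes}
For $D\ge3$ and $n\ge0$ there is a constant $C(D,n)$ with the following property. If a connected bipartite $(D+1)$-colored graph has $\delta\le n$ and has no two vertices joined by $D$ or more edges, then all but at most $C(D,n)$ of its vertices are chain vertices.
\end{thm}

\begin{thm}\label{excess}
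For $d\ge4$ and $n\ge0$, only finitely many handle-free closed PL $d$-manifolds satisfy $\delta(M)-k(M)\le n$.
\end{thm}

\dimo
Let $\Gamma$ be a crystallization of such an $M$ with $\delta(\Gamma)=\delta(M)$. It suffices to bound $p$, and we may assume $p>2$. By \eqref{bubbles},
$$\frac1{d-1}\sum_a\delta(\Gamma_{\hat a})=\delta(M)-(p-1)\le\delta(M)-k(M)\le n.$$
Each $\Gamma_{\hat a}$ represents a sphere, so it is bipartite. By Lemma \ref{nomulti}, Theorem \ref{schemes} applies to it with $D=d-1$. If $2p>(d+1)\,C(d-1,(d-1)n)$, then some vertex $x$ is a chain vertex of every $\Gamma_{\hat a}$. We show that this is impossible.

Here the rungs are the pairs joined in $\Gamma$ by $d-2$ edges. A vertex lies in at most two of them, since $3(d-2)>d+1$. Let $\{x,y\}$ be a rung, with color set $T$. For $a\in T$, the rung of $\Gamma_{\hat a}$ at $x$ must be a second one, $\{x,z\}$, whose color set $T'$ is disjoint from $T$.

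Given $c\in T$, choose $a\in T-\{c\}$. The chain condition in $\Gamma_{\hat a}$ says that the $c$-neighbor of $z$ forms a rung with $y$. This neighbor is not $x$, so it is the other rung partner $u$ of $y$. Thus all colors of $T$ join $z$ to $u$. Symmetrically, all colors of $T'$ join $y$ to the other rung partner of $z$, which is $u$.

It follows that $\{x,y,z,u\}$ is a $(T\cup T')$-residue. But $\#(T\cup T')=2d-4\ge d$, and $\Gamma$ is a crystallization, so this residue contains every vertex. This contradicts $p>2$.
\qed

\begin{rem}
{\em Both hypotheses are needed. For $d=3$ one has $\delta=k$ \cite[Theorem 16]{CCDG}. In every dimension, $\#_r(\Sp^1\times\Sp^{d-1})$ has $\delta=k=dr$ (see Corollary \ref{betti}).}
\end{rem}

\section{G-degree and handle decompositions}\label{sec:handles}

Crystallizations are known to induce Heegaard splittings in dimension three and handle decompositions in dimension four; see \cite{FGG,CC2,BB}. The following lemma allows us to count the handles exactly in every dimension.

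\begin{lemma}\label{ball}
Let $D$ be a PL $d$-ball and let $0\le j\le d$. Suppose that $\partial D=A\cup A'$, where $A\cap A'=\partial A=\partial A'$ and where $A$, $A'$ are regular neighborhoods of polyhedra of dimensions $j-1$ and $d-j-1$ respectively. (Dimension $-1$ means empty.) Then $D$ is obtained from a collar on $A$ by attaching only handles of index $j$.
\end{lemma}

\dimo
Regard $D$ as a cobordism from $A$ to $A'$, which is a product along $\partial A$. Turning it upside down exchanges $j$ and $d-j$, so we may assume $j\le d/2$. The case $j=0$ is trivial. For $j\ge1$, the manifold $A$ is a deformation retract of the complement in $\Sp^{d-1}$ of a polyhedron of codimension $j$. By general position it is $(j-2)$-connected. Likewise $A'$ is $(d-j-2)$-connected.

If $j=1$, then $A$ is a disjoint union of balls. By the disk theorem, $D$ is obtained by joining their collars with $1$-handles in a tree pattern.

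If $j=2$, then $A$ is a connected orientable $1$-handlebody. Attach $2$-handles to $A\times[0,1]$, along $A\times\{1\}$, so as to cancel its $1$-handles in the standard way. The result is a ball $D_0$ with $A=A\times\{0\}$ in its boundary. The pairs $(\partial D,A)$ and $(\partial D_0,A)$ are PL homeomorphic. For $d=4$ this is Waldhausen's uniqueness theorem for Heegaard splittings of $\Sp^3$ of a given genus \cite{Wa}. For $d\ge5$ it follows from the unknotting of graphs in $\Sp^{d-1}$ and the uniqueness of regular neighborhoods. Coning extends the homeomorphism to the balls.

If $j\ge3$, then $d\ge6$ and $j\le d-3$. The manifolds $D$, $A$, $A'$ are simply connected. Moreover $H_i(D,A)=0$ for $i<j$, and $H_i(D,A')=0$ for $i<d-j$. We apply the handle elimination lemmas from the proof of the relative PL $h$-cobordism theorem \cite[Chapter 6]{RS}. First remove the handles of index $0$ and $1$ from both ends, which creates only handles of index $3$ and $d-3$. In a simply connected cobordism with simply connected ends, the handles of lowest index $i$, $2\le i\le d-4$, can be slid and canceled against $(i+1)$-handles whenever the $i$th relative homology group vanishes. This creates no new handles. Doing so for $i<j$, and from the other end for $i<d-j$, leaves only handles of index $j$.
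\qed

Let $f_S=g_{\Delta_d-S}$ be the number of simplices of $K(\Gamma)$ with label set $S$. For a linear ordering $\e=(\e_0,\dots,\e_d)$ of the colors, put $S_j=\{\e_0,\dots,\e_{j-1}\}$ and
\begin{equation}\label{mj}
m_j(\e)=\sum_{T\subseteq S_j}(-1)^{j-\#T}f_{T\cup\{\e_j\}}\qquad(0\le j\le d).
\end{equation}
Let $\overline m_j$ be the average of $m_j(\e)$ over all orderings. For $1\le j\le d-1$ define
\begin{equation}\label{weights}
w_j=\binom{d+1}2\binom{d-2}{j-1}-\frac d2\binom dj=\frac12\binom dj\left(\frac{(d+1)\,j\,(d-j)}{d-1}-d\right).
\end{equation}
The second expression shows that $w_j=w_{d-j}$ and that $w_j$ increases for $j\le d/2$. Also,
$$2w_1=d,\qquad 2w_2=\frac{d(d^2-d-4)}2 .$$

\begin{thm}\label{handles}
Let $\Gamma$ be a crystallization of order $2p$ of a closed PL $d$-manifold $M$, with $d\ge3$.
\begin{itemize}
\item[(a)] For each ordering $\e$, the manifold $M$ has a PL handle decomposition with exactly $m_j(\e)$ handles of index $j$, and $m_0(\e)=m_d(\e)=1$.
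\item[(b)] $\displaystyle 2p=\sum_{j=0}^d\binom dj\overline m_j$ \ and \ $\displaystyle\delta(\Gamma)=\sum_{j=1}^{d-1}w_j\,\overline m_j$.
\end{itemize}
\end{thm}

\dimo
(a) Let $D_j$ be the star, in the barycentric subdivision of $K(\Gamma)$, of the vertex labeled $\e_j$. It is a PL $d$-ball, whose boundary is the subdivided complex $L=K(\Gamma_{\widehat{\e_j}})$. The union $N_j=D_0\cup\dots\cup D_{j-1}$ is a regular neighborhood of the subcomplex of $K(\Gamma)$ spanned by the labels in $S_j$.

Put $A=D_j\cap N_j$ and $A'=D_j\cap(D_{j+1}\cup\dots\cup D_d)$. These are complementary regular neighborhoods of the subcomplexes of $L$ spanned by $S_j$ and by $\{\e_{j+1},\dots,\e_d\}$. The two subcomplexes have dimensions $j-1$ and $d-j-1$. By Lemma \ref{ball}, $N_{j+1}$ is obtained from $N_j$ by attaching $j$-handles. Their number is $(-1)^j(\chi(N_{j+1})-\chi(N_j))$, which is \eqref{mj}. For $j=0$ and $j=d$ there is a single handle.

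(b) Reversing $\e$ exchanges $A$ and $A'$, which turns the decomposition of $D_j$ upside down. Hence $\overline m_j=\overline m_{d-j}$.

Let $\phi_i$ be the average of $f_S$ over the sets with $\#S=i+1$. Averaging \eqref{mj} gives $\overline m_j=\sum_i(-1)^{j-i}\binom ji\phi_i$. By binomial inversion, $\phi_i=\sum_j\binom ij\overline m_j$. Since $\phi_d=2p$, this proves the first identity. By symmetry,
$$\phi_{d-2}=\frac12\sum_j\left[\binom{d-2}j+\binom{d-2}{j-2}\right]\overline m_j=p-\sum_j\binom{d-2}{j-1}\overline m_j .$$
Substituting $\sum_{a<b}g_{ab}=\binom{d+1}2\phi_{d-2}$ in \eqref{faces}, we obtain
$$\delta(\Gamma)=\binom{d+1}2\sum_j\binom{d-2}{j-1}\overline m_j-d(p-1).$$
The first identity gives $2(p-1)=\sum_{j=1}^{d-1}\binom dj\overline m_j$, and the second identity follows.
\qed

\begin{cor}\label{betti}
For every closed PL $d$-manifold $M$, and for Betti numbers over any field,
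$$\delta(M)\ge\sum_{j=1}^{d-1}w_j\,\beta_j(M),\qquad k(M)\ge d\cdot\rk\pi_1(M).$$
Over $\Z_2$, the first inequality is an equality for all connected sums of the manifolds $\Sp^j\times\Sp^{d-j}$ $(1\le j\le d/2)$ and $\Sp^1\widetilde\times\Sp^{d-1}$. In particular, $\delta(\Sp^j\times\Sp^{d-j})=2w_j$.
\end{cor}

\dimo
The inequalities follow from $m_j(\e)\ge\beta_j(M)$ and $m_1(\e),m_{d-1}(\e)\ge\rk\pi_1(M)$.

Murai \cite{Mu} constructed a crystallization of $\Sp^j\times\Sp^{d-j}$ of order $2+2\binom dj$; this is the case $h''=(1,0,\dots,0,1)$ of his Theorem 1.2. Both sphere bundles over $\Sp^1$ have crystallizations of order $2+2d$ \cite{GV}. For these graphs, the first identity in Theorem \ref{handles}(b) forces $\overline m_i=\beta_i(M;\Z_2)$ for all $i$, and the second identity gives equality. Connected sums are covered by (F4).
\qed

\begin{rem}
{\em The bound by Betti numbers alone can also be derived from the non-negativity of the $h''$-vector, due to Novik and Swartz \cite{NS}. The classification below uses the handle decomposition itself. For $d=3$ and $d=4$, Theorem \ref{handles} recovers the formulas $\delta(\Gamma)=p-1$ and $\delta(\Gamma)=2(p+\chi(M)-3)$ of \cite{CCDG}.}
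\end{rem}

\section{PL classification via G-degree}\label{classif}

We shall recognize manifolds by the following known case of the Borel conjecture for manifolds with boundary. Davis and Hillman \cite{DH} give the proof for all groups satisfying the Farrell--Jones conjectures. Finitely generated free groups satisfy them by \cite{BLR,BL}.

\begin{thm}\label{borel}
Let $U$ and $V$ be compact aspherical manifolds of dimension at least $5$ with free fundamental group. A homotopy equivalence $V\to U$ that restricts to a homeomorphism of the boundaries is homotopic, relative to the boundary, to a topological homeomorphism.
\end{thm}

\begin{thm}\label{gap}
Let $M$ be a closed PL $d$-manifold with $d\ge5$, and let $r=\rk\pi_1(M)$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $M$ is PL homeomorphic to $\#_r(\Sp^1\times\Sp^{d-1})$ or $\#_r(\Sp^1\widetilde\times\Sp^{d-1})$ (to $\Sp^d$ if $r=0$), and $\delta(M)=dr$.
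\item[(b)] $\delta(M)\ge dr+\frac12d(d^2-d-4)$.
\end{itemize}
For every $r\ge0$, equality holds in {\rm(b)} for $(\Sp^2\times\Sp^{d-2})\,\#_r(\Sp^1\times\Sp^{d-1})$.
\end{thm}

\dimo
The values of $\delta$ in (a) and in the last sentence are given by Corollary \ref{betti}. Suppose that $\delta(M)<dr+2w_2$, and take a crystallization attaining $\delta(M)$. Since $\overline m_1,\overline m_{d-1}\ge r$ and $2w_1=d$, Theorem \ref{handles} provides an ordering $\e$ with
\begin{equation}\label{few}
\sum_{j=2}^{d-2}w_j\,m_j(\e)<2w_2 .
\end{equation}
All weights in this sum are at least $w_2$. So the corresponding decomposition has at most one handle with index in $[2,d-2]$. If there is one, we may turn the decomposition upside down and assume that its index $j$ is at most $d/2$.

\smallskip
\emph{Step 1: the index $j$ cannot be $3$ or more.}
Otherwise $d\ge6$ and there are no handles of index $j\pm1$, so $H_j(M;\Z_2)\cong\Z_2$. Poincar\'e duality then requires a handle of index $d-j$, and hence $d=2j$.

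If $d\ge8$, then $\binom d3\ge2\binom d2$, and \eqref{weights} gives $w_j\ge w_3\ge2w_2$. This contradicts \eqref{few}.

If $d=6$, then with $\Z_2$ coefficients $H^4(M)=0$, and the generator $x$ of $H^3(M)$ satisfies $x^2\ne0$ by duality. Let $v_1$ be the first Wu class. The Adem, Wu and Cartan formulas give
$$x^2=Sq^1Sq^2x=v_1\,Sq^2x=Sq^2(v_1x)+v_1^2\,Sq^1x=0,$$
since $v_1x$ and $Sq^1x$ lie in $H^4(M)$. This is again a contradiction.

\smallskip
\emph{Step 2: $M$ is a union of two aspherical pieces.}
We now have $M=U\cup V$. Here $U$ consists of one $0$-handle, some $1$-handles and at most one $2$-handle. The piece $V$ consists of the handles of index $d-1$ and $d$, so it is a $1$-handlebody.

Each piece is built from the common boundary $Y$ by attaching handles of index at least $d-2\ge3$. Hence the inclusions identify the fundamental groups of $Y$, $U$, $V$ and $M$. This group $\pi$ is free of rank $r$.

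There is no handle of index $d-2$, so $H_2(M;\Z_2)=0$ by duality. The handles of $V$ have index at least $4$, so $H_2(U;\Z_2)=0$ as well. If $U$ has a $2$-handle, it follows that the cellular boundary map
$$\Z\pi=C_2(\widetilde U)\longrightarrow C_1(\widetilde U)$$
is nonzero. Its target is a free module and $\Z\pi$ has no zero divisors, so the map is injective. Thus $\widetilde U$ is contractible. This is also clear if there is no $2$-handle.

\smallskip
\emph{Step 3: recognition.}
The pair $(V,Y)$ has only cells of dimension at least $3$, and $U$ is aspherical. So the identity of $Y$ extends to a map $V\to U$. This map induces an isomorphism on $\pi_1$ and is therefore a homotopy equivalence. By Theorem \ref{borel}, the identity of $Y$ extends to a homeomorphism $V\to U$.

Hence $M$ is homeomorphic to the double of $V$, which is one of the manifolds in (a). Since $d\ge5$, this double has $H^3(\,\cdot\,;\Z_2)=0$. By \cite{KS}, its PL structure is unique up to PL homeomorphism.
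\qed

\begin{cor}\label{list}
Let $d\ge5$ and $0\le n<d(d^2-d-4)/2$. The closed PL $d$-manifolds with $\delta(M)\le n$ are exactly
$$\Sp^d,\qquad\#_r(\Sp^1\times\Sp^{d-1}),\qquad\#_r(\Sp^1\widetilde\times\Sp^{d-1})\qquad(1\le r\le n/d).$$
The statement fails for $n=d(d^2-d-4)/2=\delta(\Sp^2\times\Sp^{d-2})$. \qed
\end{cor}

For $d=5,6,7,8$ the threshold is $40$, $78$, $133$, $208$ respectively. In the normalization of \cite{CCDG}, the range is $\mathcal D_G(M)<\frac{d!}4(d^2-d-4)$.

\begin{rem}
{\em The orientable five-dimensional case of Corollary \ref{list} also follows from the classification up to regular genus seven by Casali and Gagliardi \cite{CG}. When $U$ has no $2$-handle and $M$ is orientable, Step 3 is the extension theorem of Cavicchioli and Hegenbarth \cite{CH}. In dimension four the analogue of Theorem \ref{gap} has the gap $w_2=8$, attained by $\mathbb{CP}^2$. It follows from known results comparing the regular genus with the rank of $\pi_1$; see \cite[Proposition 5]{BC}.}
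\end{rem}

\section{Conclusion and research trends}\label{concl}

For the class of all pseudomanifolds, the constant $2/d$ in Theorem \ref{growth} is exact. For closed manifolds we have obtained only the upper bound $1/d$ of Proposition \ref{manifoldcount}, and we have not determined the true constant.

For $d\ge5$, the invariant $\delta(M)-d\cdot\rk\pi_1(M)$ is now understood in two respects. Its least positive value is $d(d^2-d-4)/2$, and by Theorem \ref{excess} and Corollary \ref{betti} it is finite-to-one on handle-free manifolds. It would be interesting to list the manifolds attaining this least value, and to make Theorem \ref{excess} effective with a sharp constant.

Finally, Theorem \ref{handles} relies on the vertex links being spheres. A version for singular manifolds would be a first step towards extending Corollary \ref{list} to all the spaces that occur in the $1/N$ expansion.

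\end{document}
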